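\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\renewcommand{\div}{\mathop{\rm div}\nolimits}

\title{Long time concentration and localization of vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an ideal axisymmetric fluid without swirl whose vorticity initially lies in $N$ rings of thickness $\eps$ and intensity of order $|\log\eps|^{-1}$. For arbitrary radii, signs and profiles, we prove that each ring stays concentrated and translates uniformly, with an error $O((1+t)/|\log\eps|)$, until the limiting trajectories collide. If they never collide and the speeds are distinct, this holds up to times of order $|\log\eps|$. The error and this range are optimal. We also prove that the entire support of each ring stays in a disk of radius $O(1/|\log\eps|)$ up to times of order $(\delta+\eps|\log\eps|)^{-1}$, where $\delta$ is a bounded quantity which vanishes for radially decreasing profiles.
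\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:1}

This paper concerns thin coaxial vortex rings in an ideal incompressible fluid. We ask for how long each ring travels as if it were alone, and for how long it keeps all its vorticity, leaving no wake.

An axisymmetric flow without swirl in $\bb R^3$, at rest at infinity, is determined by the azimuthal component $\omega$ of its vorticity. This is a function of $x=(x_1,x_2)=(z,r)$ in the half-plane $\Pi=\{x_2>0\}$. With $v^\perp=(v_2,-v_1)$, the Euler equations read
\begin{equation}
\label{euler}
\partial_t\omega+\div(u\,\omega)=0\,,\qquad u=\frac1{x_2}\nabla^\perp\Psi\,,\qquad \Psi(x,t)=\int\!\rmd y\,S(x,y)\,\omega(y,t)\,,
\end{equation}
where
\[
S(x,y)=\frac{\sqrt{x_2y_2}}{2\pi}\,\mc F(s)\,,\qquad s=\frac{|x-y|^2}{x_2y_2}\,,\qquad \mc F(s)=\int_0^\pi\!\frac{\cos\theta\;\rmd\theta}{\sqrt{s+2-2\cos\theta}}\,.
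\]
A bounded initial vorticity with compact support in $\Pi$ generates a unique global weak solution, whose support stays compact in $\Pi$, see \cite{UY} and \cite[Section 1]{BM}. The field $u$ is continuous and has a unique flow. This flow preserves the measure $x_2\,\rmd x$ and transports $\omega/x_2$, hence it carries the measure $\omega\,\rmd x$ along.

Let $\Sigma(q|\rho)$ be the open disk of center $q$ and radius $\rho$, and write throughout
\[
\lambda=|\log\eps|\,.
\]
Fix distinct points $\zeta^i=(z_i,r_i)\in\Pi$, intensities $a_i\neq0$, $i=1,\ldots,N$, and $M>0$. We take $\omega_\eps(\cdot,0)=\sum_i\omega_{i,\eps}(\cdot,0)$, where each term has a definite sign and
\begin{equation}
\label{data}
\supp\omega_{i,\eps}(\cdot,0)\subset\Sigma(\zeta^i|\eps)\,,\qquad \lambda\int\!\rmd x\,\omega_{i,\eps}(x,0)=a_i\,,\qquad |\omega_{i,\eps}(x,0)|\le\frac{M}{\eps^2\lambda}\,.
\end{equation}
We denote by $\omega_{i,\eps}(\cdot,t)$ the $i$th ring carried by the flow, and by $\Lambda_{i,\eps}(t)$ its support. The expected limiting motion is
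\[
\zeta^i(t)=\zeta^i+v_it\,e_1\,,\qquad v_i=\frac{a_i}{4\pi r_i}\,,\qquad e_1=(1,0)\,.
\]
Let $T_*\in(0,+\infty]$ be the first time at which two of these points collide. There are two properties to be proved as $\eps\to0$.
\begin{itemize}
\item[(L)] \emph{Localization}: $\Lambda_{i,\eps}(t)$ is contained in a small disk $\Sigma(\zeta^i(t)|R)$.
\item[(C)] \emph{Concentration}: all but a vanishing fraction of $\omega_{i,\eps}(\cdot,t)$ lies in a disk which shrinks to $\zeta^i(t)$.
\end{itemize}

For one ring, (C) is due to Benedetto, Caglioti and Marchioro \cite{BCM00}. Butt\`a and Marchioro \cite{BM} proved (L) and (C) for $N$ rings, with $R$ fixed, on a short time interval which depends on $R$. Butt\`a, Cavallaro and Marchioro \cite{BCM22} then obtained (C) on any fixed interval when the radii $r_i$ are distinct. They confine the supports in the radial direction only, within $\lambda^{-k}$ for $k<1/4$. They remark that separated trajectories should suffice, but the written proof keeps the rings apart through their radii.

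Donati, Hientzsch, Lacave and Miot \cite{DHLM} treat rings at mutual distance $\lambda^{-1/2}$, for a short time during which the radii stay distinct. They single out the lack of axial localization as the obstacle to going further. For $N=1$, Guo, Jeong and Zhao \cite{GJZ} prove concentration and the speed law for all times. They also show that a wake does form if the initial support is thicker than a large multiple of $1/\lambda$. Special solutions with several rings are constructed in \cite{DPMW,GHH}. To our knowledge, (L) has not been proved beyond short times for the data \eqref{data}, nor for any subclass defined by an open condition on the profiles.

We call $T\in(0,+\infty]$ \emph{admissible} if, for some $d>0$,
\begin{equation}
\label{adm}
|\zeta^i(t)-\zeta^j(t)|\ge d\,(1+t)\qquad\forall\,i\ne j\quad\forall\,t\in[0,T)\,.
\end{equation}
Every $T<T_*$ is admissible, and $T=+\infty$ is admissible exactly when $T_*=+\infty$ and the $v_i$ are distinct. Let $\mc G_i$ be the connected component containing $\zeta^i$ of the closure of $\{\zeta^j(t)\colon 0\le t<T,\ j=1,\ldots,N\}$. It is a horizontal segment or half-line. The constants below depend only on $T$, $M$, and the $\zeta^i$, $a_i$.

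\begin{theorem}
\label{thm:1}
Assume \eqref{data} and let $T$ be admissible. There are $C,c>0$ such that, for $\eps$ small enough, $0\le t\le\min\{T,c\lambda\}$ and $i=1,\ldots,N$, the following holds.
\begin{itemize}
\item[(1)] $\dist(x,\mc G_i)\le C\sqrt{(1+t)/\lambda}$ for every $x\in\Lambda_{i,\eps}(t)$.
\item[(2)] There is $\zeta^{i,\eps}(t)\in\Pi$ such that, for all $\rho\in(\eps,1]$,
\[
|\zeta^{i,\eps}(t)-\zeta^i(t)|\le C\,\frac{1+t}{\lambda}\,,\qquad \lambda\int_{\Sigma(\zeta^{i,\eps}(t)|\rho)^\complement}\!\rmd x\,|\omega_{i,\eps}(x,t)|\le\frac{C}{\log(\rho/\eps)}\,.
\]
\end{itemize}
\end{theorem}

Thus (C) holds up to the first collision with no further hypothesis, and for all $t=o(\lambda)$ if $T=+\infty$ is admissible. In Section \ref{sec:5} we show that neither range can be enlarged in general, and that the error of order $t/\lambda$ is attained.

Our result on (L) involves the shape of the initial profiles. Let $f_i=\lambda\,\omega_{i,\eps}(\cdot,0)/a_i$ and let $f_i^*$ be its symmetric decreasing rearrangement. We define the \emph{energy defect}
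\[
\delta_\eps=\max_i\big[\mc L(f_i)-\mc L(f_i^*)\big]\,,\qquad \mc L(f)=\iint\!\rmd x\,\rmd y\,\log|x-y|\,f(x)f(y)\,.
\]
Riesz's inequality \cite[Theorem 3.7]{LL} states that $\iint k(x-y)f(x)f(y)$ does not decrease when $f\ge0$ is replaced by $f^*$, provided $k\ge0$ is radially non-increasing. Both $f_i$ and $f_i^*$ have support of diameter at most $2\eps$. Taking $k(x)=\log_+(2\eps/|x|)$ and using \eqref{data}, we get
\[
0\le\delta_\eps\le C\max_i\,\inf_{q\in\bb R^2}\|f_i-f_i^*(\cdot-q)\|_{L^1}\le2C\,.
\]

\begin{theorem}
\label{thm:2}
Assume \eqref{data}, let $T$ be admissible, and set $\kappa=\delta_\eps+\eps\lambda$. There are $C,c>0$ such that, for $\eps$ small enough, $0\le t\le\min\{T,c/\kappa\}$ and $i=1,\ldots,N$, there is $B^i(t)\in\Pi$ with
\[
\Lambda_{i,\eps}(t)\subset\Sigma\Big(B^i(t)\,\Big|\,C\sqrt\eps+C\,\frac{\sqrt{\kappa t}}{\lambda}\Big)\,,\qquad |B^i(t)-\zeta^i(t)|\le C\,\frac{1+t}{\lambda}\,.
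\]
\end{theorem}

Three cases deserve mention.
\begin{itemize}
\item[(a)] For \emph{all} data \eqref{data}, (L) holds with $R=C/\lambda$ on a time interval independent of $\eps$. In \cite{BM} the radius is of order one.
\item[(b)] For \emph{every} $T<T_*$, (L) holds on $[0,T]$ with $R=C/\lambda$, provided the profiles $f_i$ lie within a fixed $L^1$ distance, depending on $T$, of radially non-increasing ones.
\item[(c)] If the profiles are radially non-increasing and $T=+\infty$ is admissible, the supports have diameter $O(\sqrt{\eps(1+t)})$ up to times of order $1/(\eps\lambda)$.
\end{itemize}
We have not been able to remove the condition on the profiles in (b). Whether (L) holds for all data and all $T<T_*$ remains open.

As in \cite{BM,BCM22}, we study a reduced system in which part of the vorticity is replaced by an external field. For Theorem \ref{thm:1} we do not try to separate rings of equal radius, since one of them may run into the wake of another. We treat them together by an energy argument in the line of \cite{Tur,BCM00,GJZ}. The exchange of vorticity among them is controlled by a monotonicity argument, borrowed from the stability theory of multi-solitons \cite{MMT}; see \cite{AJY} for Lamb dipoles. A bound on the speed at which single particles can move through a weak wake then shows that each core is made of its original particles.

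For Theorem \ref{thm:2} we measure the distance from a core by the stream function of a circular filament in the moving frame. This removes the large relative velocity which limits the time in \cite{BM}. The energy defect bounds the vorticity outside the core, as in Meyer's work on planar vortices \cite{Mey}. In both proofs, the iterative method of \cite{MP93} is replaced by a quadratic iteration of De Giorgi type, which loses no logarithm. The quadratic structure was used to the same effect in the plane by Cao, Fan and Wang \cite{CFW}, through high moments.

In Section \ref{sec:2} we deduce the theorems from two estimates for the reduced system, which are proved in Sections \ref{sec:3} and \ref{sec:4}. Section \ref{sec:5} discusses optimality and the open case. Two technical lemmas are proved in Appendix \ref{app:a}.

\section{Proof of the main results}
\label{sec:2}

\subsection{Preliminaries}

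We use the time $\tau=t/\lambda$ and the vorticities $w_i=\lambda\,\omega_{i,\eps}$, which have circulations $a_i$. Eq.~\eqref{euler} keeps its form. A dot denotes $\rmd/\rmd\tau$, and $t$ always stands for $\lambda\tau$. We omit the differentials when there is no ambiguity, and write $\iint(\cdots)\,ww$ for an integral against $w(x)w(y)$. We fix a smooth non-decreasing function $\Theta$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,+\infty)$.

All supports will lie in a fixed strip $0<r_-\le x_2\le r_+$, where $|w_i|\le C\eps^{-2}$. We recall the classical expansions, see \cite[Section 2]{FS},
\begin{equation}
\label{F}
\begin{gathered}
\mc F(s)=-\tfrac12\log s+\log8-2+\mc F_1(s)\,,\\
|\mc F_1^{(k)}(s)|\le C_ks^{1-k}|\log s|\quad(s\le\tfrac12)\,,\qquad|\mc F^{(k)}(s)|\le C_ks^{-3/2-k}\quad(s\ge\tfrac12)\,.
\end{gathered}
\end{equation}
Let $H(x,y)=x_2^{-1}\nabla_x^\perp S(x,y)$, and let $K(x)=-x^\perp/(2\pi|x|^2)$ be the planar kernel. By \eqref{F}, in the strip,
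\begin{equation}
\label{SH}
\begin{gathered}
S(x,y)=\frac{\sqrt{x_2y_2}}{2\pi}\log_+\frac1{|x-y|}+O(1)\,,\\
|H(x,y)-K(x-y)|\le C+C\log_+\frac1{|x-y|}\,.
\end{gathered}
\end{equation}
Moreover, the derivatives of $S$ of order $k\ge1$ are $O(|x-y|^{-k})$ for $|x-y|\le1$. For $|x-y|\ge1$, $S$ and its derivatives are $O(|x-y|^{-3})$. If $0\le w\le C\eps^{-2}$, then
\begin{equation}
\label{logb}
\int\!\rmd y\,\log_+\frac{\eps}{|x-y|}\,w(y)\le C\,,\qquad\int\!\rmd y\,\log_+\frac1{|x-y|}\,w(y)\le2\lambda\int w+C\eps^2\,.
\end{equation}

Let $u$ and $\Psi$ be generated by $w$. For a Lipschitz field $X$, we symmetrize in $x,y$ and differentiate $S$ to obtain
\begin{equation}
\label{sym}
\int X\cdot\nabla\Psi\;w=\frac12\int\frac{X_2}{x_2}\,\Psi\,w+\frac1{4\pi}\iint\sqrt{x_2y_2}\;s\mc F'(s)\,\mc B_X\,ww\,,
\end{equation}
where
\[
\mc B_X(x,y)=2\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}-\frac{X_2(x)}{x_2}-\frac{X_2(y)}{y_2}\,.
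\]
Here $|s\mc F'(s)|\le C(1+|x-y|)^{-3}$ and $s\mc F'(s)=-\frac12+O(|x-y|)$. We shall often combine \eqref{sym} with the identity
\begin{equation}
\label{Xg}
u\cdot\nabla g=-X\cdot\nabla\Psi\,,\qquad X=x_2^{-1}\nabla^\perp g\,.
\end{equation}

In the next two lemmas, $w(\cdot,\tau)\ge0$, $\tau\in[0,\tau_1]$, is a bounded density with compact support, carried as a measure by the flow of a continuous field $U$. The first lemma confines its support.

\begin{lemma}
\label{lem:bar}
Let $\varphi(x,\tau)$ be of class $C^1$, and $C^2$ in $x$, with $|\nabla\varphi|\le L$ and $|\nabla^2\varphi|\le L^2$ on $\bb R^2$. Assume $\varphi(\cdot,0)\le0$ on $\supp w(\cdot,0)$. Let $0\le\tilde w\le w$, with $\tilde w=w$ where $\varphi>0$ and $\int\tilde w\le m$. Suppose that, for some $\gamma(\tau)\ge0$,
\[
\partial_\tau\varphi+U\cdot\nabla\varphi\le\gamma+\nabla\varphi\cdot(K*\tilde w)\qquad\text{on }\supp w\cap\{0<\varphi<1\}\,.
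\]
There is an absolute constant $c_0>0$ such that, if $\int_0^{\tau_1}\gamma+mL^2\tau_1\le c_0$, then $\varphi\le1$ on $\supp w$ for all $\tau\in[0,\tau_1]$.
\end{lemma}

The second lemma says that no particle can overtake a fast window which contains little vorticity, although the velocity in the window may be as large as a negative power of $\eps$.

\begin{lemma}
\label{lem:speed}
Let $\eta\in(0,1)$ and $p(\tau)=p_0+W\tau$, and let $\tilde w$ be the restriction of $w$ to $\{|x_1-p|\le4\eta\}$. Assume that $w\le C_1\eps^{-2}$ and that, for some constant $M_0$ and all $\tau\in[0,\tau_1]$,
\begin{gather*}
\Big|\int_{x_1<\theta}w-M_0\Big|\le\frac{C_1}{\lambda}\quad\text{for }|\theta-p|\le4\eta\,,\\
|U_1-K_1*\tilde w|\le C_1\quad\text{on }\supp w\cap\{|x_1-p|\le3\eta\}\,.
\end{gather*}
If $W$ is large and $\eps$ is small, in terms of $C_1$ and $\eta$ only, then every trajectory starting in $\supp w(\cdot,0)$ with $x_1(0)<p_0-\eta$ satisfies $x_1(\tau)<p(\tau)+\eta$ on $[0,\tau_1]$.
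\end{lemma}

\subsection{The reduced system}

Let $w$ be the sum of some of the $w_i$, all of the same sign. By the symmetry $(x_1,w)\mapsto(-x_1,-w)$ we may assume $w\ge0$. From now on $u$ and $\Psi$ are generated by $w$ alone. The density $w$ is carried by $U=u+F$, where $F=x_2^{-1}\nabla^\perp\Psi^e$ is the field of the other rings. For a test function $g$ and for the energy $E=\frac12\iint S\,ww$,
\begin{equation}
\label{weak}
\frac{\rmd}{\rmd\tau}\int g\,w=\int(\partial_\tau g+U\cdot\nabla g)\,w\,,\qquad\dot E=\int F\cdot\nabla\Psi\;w\,.
\end{equation}
The second identity uses $u\cdot\nabla\Psi=0$.

We first consider a group $w=w_1+\cdots+w_n$ of rings with a common radius $r_*$. Their limiting positions are $\zeta^k(t)=(z_k(t),r_*)$, with $z_1(t)<\cdots<z_n(t)$. Let $\mc G$ be a closed horizontal interval containing these points for $t<T$. Let $\mc N$ be its closed $\eta$-neighborhood in the maximum norm, where $0<\eta\le\min\{1,d,r_*\}/100$. We define the \emph{cells}
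\[
\mc C_k=\{x\in\mc N\colon|x_1-z_k(t)|\le\eta(1+t)\}\,,
\]
and denote by $m(\tau)$ the mass of $w$ outside $\mc C_1\cup\cdots\cup\mc C_n$.

\begin{proposition}
\label{prop:1}
Let $A\ge1$ and $\tau_1\le\min\{T/\lambda,(1+A)^{-2}\}$. Assume that, on $[0,\tau_1]$,
\begin{gather}
\label{h1}
\supp w\subset\mc N\,,\qquad m\le A/\lambda\,,\\
\label{h2}
|F|+|\nabla F|\le C_F\ \text{ on }\mc N\,,\qquad\int_0^{\tau_1}\!\rmd\tau\int|F|\,w\le C_F/\lambda\,.
\end{gather}
There is $C_0$, independent of $A$, such that the following holds on $[0,\tau_1]$ for $\eps$ small enough, depending on $A$. We have $m\le C_0/\lambda$, and $\supp w$ is within distance $C_0\sqrt{(1+t)/\lambda}$ of $\mc G$. Moreover, there are points $q_k(\tau)$ such that, for $\rho\in(\eps,1]$,
\[
|q_k-\zeta^k(t)|\le C_0\,\frac{1+t}{\lambda}\,,\qquad\int_{\Sigma(q_k|\rho)^\complement}w_k\le\frac{C_0}{\log(\rho/\eps)}\,.
\]
\end{proposition}

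We next consider a single ring $w=w_i$. We define its center $B=(Z,r)$ by
\begin{equation}
\label{center}
\int(x_2^2-r^2)\,w=0\,,\qquad\int(x_1-Z)\sqrt{x_2}\;w=0\,.
\end{equation}
These weights are chosen so that the fast motion inside the core does not affect $\dot B$ at order one.

\begin{proposition}
\label{prop:2}
Assume that, on $[0,\tau_1]$, $\supp w\subset\overline{\Sigma(B|R)}$, $|r-r_i|\le r_i/4$, and
\begin{equation}
\label{h3}
\|\Psi^e\|_{C^2}+\lambda^{-1}\|\partial_\tau\Psi^e\|_{C^1}\le\beta(\tau)\,,\qquad\beta\le C_F\,,\qquad\int_0^{\tau_1}\beta\le\frac{C_F}{\lambda}\,,
\end{equation}
where the norms are taken on $\Sigma(B|2R)$. There are $c_1\in(0,1)$ and $C$ such that, if $\eps$ is small enough and
\[
\sqrt\eps\le R\le c_1/\lambda\,,\qquad\kappa\,\tau_1\le c_1\lambda R^2\,,
\]
then, on $[0,\tau_1]$,
\[
\supp w\subset\Sigma(B|R/2)\,,\qquad|r-r_i|\le C/\lambda\,,\qquad|B-\zeta^i(t)|\le C(1+t)/\lambda\,.
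\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:1}}

We put in one group the rings with the same $\mc G_i$. They have the same radius. They also have the same sign, since two paths run in opposite directions can meet only if a collision occurs at a time $t\le T$. Distinct components are at positive distance. We can therefore choose $\eta$ so that the neighborhoods $\mc N$ of distinct groups are at distance at least $\eta$.

Given $A\ge1$ and $c\le(1+A)^{-2}$, let $[0,\tau_1]$ be the largest subinterval of $[0,\min\{T/\lambda,c\}]$ on which \eqref{h1} holds for every group. On this interval the first bound in \eqref{h2} is clear. Cells of different rings are at distance at least $d(1+t)/2$, so that
\[
\int|F|\,w\le C(1+t)^{-3}+CA/\lambda\,.
\]
Hence \eqref{h2} holds with $C_F$ independent of $A$, and Proposition \ref{prop:1} applies to each group. Take $A=\max\{1,2C_0\}$, and then $c$ so small that $C_0\sqrt{2c}\le\eta/2$. For small $\eps$, both conditions in \eqref{h1} then hold at time $\tau_1$ with room to spare. By continuity $\tau_1=\min\{T/\lambda,c\}$, and the theorem follows with the $q_k$ as the points $\zeta^{i,\eps}(t)$. \qed

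\subsection{Proof of Theorem \ref{thm:2}}

Let $B^i$ be the center \eqref{center} of the $i$th ring. Fix $t_1\le\min\{T,c/\kappa\}$ and set $R=A(\sqrt\eps+\sqrt{\kappa t_1}/\lambda)$, with $A\ge1$ and $c$ to be chosen. Let $[0,\tau_1]$ be the largest subinterval of $[0,t_1/\lambda]$ on which, for all $i$,
\[
\supp w_i\subset\overline{\Sigma(B^i|R)}\,,\qquad|B^i_2-r_i|\le r_i/4\,,\qquad|B^i-\zeta^i(t)|\le d(1+t)/8\,.
\]
Since $R\to0$ as $\eps\to0$, the disks $\Sigma(B^i|2R)$ are at mutual distance at least $d(1+t)/2$.

Let $\Psi_j$ be generated by $w_j$. For $j\ne i$, we have $\|\Psi_j\|_{C^2}\le C(1+t)^{-3}$ on $\Sigma(B^i|2R)$. To estimate $\partial_\tau\Psi_j(x)$ and its gradient there, apply \eqref{weak}, \eqref{Xg} and \eqref{sym} to $w_j$, with the test functions $S(x,\cdot)$ and $\nabla_xS(x,\cdot)$. As $|\Psi_j|\le C\lambda$, this gives the bound $C\lambda(1+t)^{-3}$. Thus \eqref{h3} holds with $\beta=C(1+t)^{-3}$, where $C$ is independent of $A$ and $c$.

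Choose $A=c_1^{-1/2}$, and then $c$ with $A\sqrt c\le c_1/2$. For small $\eps$, Proposition \ref{prop:2} applies to every ring and strictly improves the three conditions above. Hence $\tau_1=t_1/\lambda$, which proves the theorem at time $t_1$. \qed

\section{Proof of Proposition \ref{prop:1}}
\label{sec:3}

In this section the constants do not depend on $A$, while $\eps$ is small depending on $A$. The assumptions on $m$ and $\tau_1$ give
\begin{equation}
\label{int}
\int_0^{\tau_1}\!\rmd\tau\,\big[(1+t)^{-3}+(1+\lambda m)\,m\big]\le\frac2\lambda\,.
\end{equation}
We separate the rings by moving cut-offs. Let $\theta_1=1$, $\theta_{n+1}=0$, and
\[
\theta_k=\Theta\Big(\frac{x_1-z_{k-1}(t)}{z_k(t)-z_{k-1}(t)}\Big)\quad(2\le k\le n)\,,\qquad\chi_k=\theta_k-\theta_{k+1}\,.
\]
The $\chi_k$ form a partition of unity, and $\chi_k=1$ for $|x_1-z_k(t)|\le3\eta(1+t)$. The first two space derivatives of $\theta_k$ are bounded. Since all the speeds are positive,
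\[
-C\lambda/(1+t)\le\partial_\tau\theta_k\le0\,.
\]
We introduce
\[
\Gamma_k=\int\chi_kw\,,\qquad P_k=\int x_2^2\chi_kw\,,\qquad\Phi_{k,j}=\int_0^\tau\!\rmd\tau'\int x_2^j\,|\partial_\tau\theta_k|\,w\quad(j=0,2)\,,
\]
and $\Phi=\sum_{k,j}\Phi_{k,j}$. The derivatives of $\theta_k$ vanish on the cells, so that
\begin{equation}
\label{Phi}
\Phi\le C\int_0^t\!\rmd t'\,\frac{m}{1+t'}\le CA\,\frac{\log\lambda}{\lambda}\,.
\end{equation}

\begin{lemma}
\label{lem:flux}
On $[0,\tau_1]$,
\[
\Gamma_k=a_k-\Phi_{k,0}+\Phi_{k+1,0}+O(1/\lambda)\,,\qquad P_k=a_kr_*^2-\Phi_{k,2}+\Phi_{k+1,2}+O(1/\lambda)\,.
\]
\end{lemma}

\begin{proof}
We integrate \eqref{weak} in time with $g=x_2^j\theta_k$. The term $\partial_\tau g$ gives $-\Phi_{k,j}$, and $F$ contributes $O(1/\lambda)$ by \eqref{h2}. For the term containing $u$ we use \eqref{Xg} and \eqref{sym}, with
\[
X=(j\theta_k\,,\,-x_2^{j-1}\partial_1\theta_k)\,.
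\]
The component $X_2$ is supported at distance at least $\eta$ from the cells. There $|\Psi|\le C(1+\lambda m)$, by \eqref{SH} and \eqref{logb}. So the first term in \eqref{sym} is $O((1+\lambda m)m)$.

In the second term, $\mc B_X$ is bounded, and it vanishes if $x$ and $y$ lie in the same cell. Pairs in different cells contribute $O((1+t)^{-3})$, and the remaining pairs $O(m)$. By \eqref{int}, $\int x_2^j\theta_kw$ thus changes by $-\Phi_{k,j}+O(1/\lambda)$. The lemma follows by taking differences in $k$.
\end{proof}

We measure the spreading of the rings by
\[
Q_k=\iint\ell(x-y)\,\chi_k(x)\chi_k(y)\,ww\,,\qquad\ell(x)=\min\{\lambda,\log_+(|x|/\eps)\}\,.
\]
We also set $Y=1$ if $T=+\infty$, and $Y=1+\int_0^t\rmd t'\,\lambda m$ if $T<+\infty$. In both cases $Y$ is non-decreasing and bounded in terms of $A$.

\begin{lemma}
\label{lem:en}
On $[0,\tau_1]$, $\sum_kQ_k+\lambda\Phi\le CY$.
\end{lemma}

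\begin{proof}
By \eqref{weak} and \eqref{sym} with $X=F$, we have $|\dot E|\le C\lambda\int|F|w+C$. Hence $E\ge E(0)-C$. By \eqref{SH} and \eqref{data},
\begin{equation}
\label{Elow}
4\pi E\ge\lambda r_*\sum_ka_k^2-C\,.
\end{equation}
On the other hand,
\[
\log_+\frac1{|x|}=\lambda-\ell(x)+\log_+\frac{\eps}{|x|}\,,
\]
so that \eqref{SH} and \eqref{logb} give
\begin{equation}
\label{Psi}
2\pi\Psi(x)=\int\!\rmd y\,\sqrt{x_2y_2}\,\big(\lambda-\ell(x-y)\big)\,w(y)+O(1)\,.
\end{equation}
We insert $1=\sum_{k,l}\chi_k(x)\chi_l(y)$ in $4\pi E=2\pi\int\Psi w$. If $k\ne l$, $\chi_k(x)\chi_l(y)\ne0$ and $|x-y|\le\eta$, then both points are outside the cells. The terms with $k\neq l$ therefore contribute at most $C+C\lambda m^2\le C$. By H\"older's inequality, $\int\sqrt{x_2}\,\chi_kw\le\Gamma_k^{3/4}P_k^{1/4}$. Thus
\begin{equation}
\label{Eup}
4\pi E\le\lambda\sum_k\Gamma_k^{3/2}P_k^{1/2}-r_-\sum_kQ_k+C\,.
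\end{equation}
By Lemma \ref{lem:flux} and \eqref{Phi}, Taylor's formula gives
\[
\Gamma_k^{3/2}P_k^{1/2}=a_k^2r_*+a_k\Big[\frac{3r_*}2(\Gamma_k-a_k)+\frac1{2r_*}(P_k-a_kr_*^2)\Big]+O(1/\lambda)\,.
\]
We use Lemma \ref{lem:flux} again, sum by parts, and compare \eqref{Eup} with \eqref{Elow}. The result is
\[
r_-\sum_kQ_k+\lambda\sum_{k=2}^n(a_k-a_{k-1})\Big[\frac{3r_*}2\,\Phi_{k,0}+\frac1{2r_*}\,\Phi_{k,2}\Big]\le C\,.
\]
If $T=+\infty$, then \eqref{adm} forces $v_k>v_{k-1}$, that is $a_k>a_{k-1}$, and the lemma follows. If $T<+\infty$, it follows from the bound $\lambda\Phi\le CY$ given by \eqref{Phi}.
\end{proof}

In particular $|\Gamma_k-a_k|+|P_k-a_kr_*^2|\le CY/\lambda$. At each time we choose $q_k\in\mc N$ with $\int\ell(x-q_k)\chi_kw\le Q_k/\Gamma_k$. Then
\begin{equation}
\label{conc}
\int_{\Sigma(q_k|\rho)^\complement}\chi_kw\le\frac{CY}{\log(\rho/\eps)}\qquad\forall\,\rho\in(\eps,1]\,.
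\end{equation}
Let $\Sigma_k=\Sigma(q_k|\sqrt\eps)$. The mass of $\chi_kw$ outside $\Sigma_k$ is $O(Y/\lambda)$. Its mass outside $\mc C_k$ is at most $m$, so $\Sigma_k$ meets $\mc C_k$.

\begin{lemma}
\label{lem:pos}
On $[0,\tau_1]$, $|q_k-\zeta^k(t)|\le CY(1+t)/\lambda$.
\end{lemma}

\begin{proof}
Since $P_k=q_{k,2}^2\Gamma_k+O(Y/\lambda)$, we have $q_{k,2}=r_*+O(Y/\lambda)$. For the axial coordinate we take
\[
g=(x_1-z_k(t))\;\Xi\Big(\frac{x_1-z_k(t)}{\eta(1+t)}\Big)\,,
\]
where $\Xi$ is smooth, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. Then $|g|\le C(1+t)$, $|\partial_1g|+|\partial_1^2g|\le C$ and $|\partial_\tau g|\le C\lambda$. Moreover $\chi_k=1$ on the support of $g$, and $g=x_1-z_k(t)$ on $\Sigma_k$. Therefore
\[
\int\partial_\tau g\;w=-\lambda v_ka_k+O(Y)\,,\qquad\int F\cdot\nabla g\;w=O(1)\,.
\]
By \eqref{Xg}, \eqref{sym} and $|\Psi|\le C\lambda$,
\[
\int u\cdot\nabla g\;w=\frac12\int\frac{\partial_1g}{x_2^2}\,\Psi\,w+O(1)=\frac12\int_{\Sigma_k}\frac{\Psi}{x_2^2}\,w+O(Y)\,.
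\]
For $x\in\Sigma_k$, the points $y\notin\Sigma_k$ contribute $O(Y)$ to \eqref{Psi}, because those with $|x-y|\le\eta$ carry a mass $O(Y/\lambda)$. On $\Sigma_k$ we have $x_2=r_*+O(Y/\lambda)$ and $\int_{\Sigma_k}w=a_k+O(Y/\lambda)$. Since $Q_k\le CY$, we find
\[
\int u\cdot\nabla g\;w=\frac{\lambda a_k^2}{4\pi r_*}+O(Y)=\lambda v_ka_k+O(Y)\,.
\]
The leading terms cancel in \eqref{weak}, whence $|\int gw|\le C\eps+CY\tau$. We conclude by observing that $\int gw=a_k(q_{k,1}-z_k(t))+O(Y(1+t)/\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}]
By Lemma \ref{lem:pos}, the part of $\Sigma_k$ in $\mc N$ is contained in $\mc C_k$ for small $\eps$. Then \eqref{conc} gives $\lambda m\le CY$. If $T<+\infty$, Gronwall's lemma yields $Y\le C$. So in both cases $Y\le C$, which proves the bounds on $m$ and $q_k$. We also have
\begin{equation}
\label{cores}
\int_{\Sigma_k}w=a_k+O(1/\lambda)\,,\qquad\int_{(\Sigma_1\cup\cdots\cup\Sigma_n)^\complement}w=O(1/\lambda)\,.
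\end{equation}

We next confine the support. Fix $\tau_2\le\tau_1$ and let $\rho=C_2\sqrt{(1+\lambda\tau_2)/\lambda}$, with $C_2$ large. Let $\nu\in\{\pm e_1,\pm e_2\}$ be such that $c_\nu=\sup_{\mc G}\nu\cdot x$ is finite. We apply Lemma \ref{lem:bar} on $[0,\tau_2]$ with
\[
\varphi=(\nu\cdot x-c_\nu)/\rho-1\,,\qquad\tilde w=w\,,\qquad L=1/\rho\,.
\]
By Lemma \ref{lem:pos}, a point where $\varphi>0$ is at distance at least $\rho/2$ from every $\Sigma_k$. At such a point of $\supp w$, \eqref{SH}, \eqref{logb} and \eqref{cores} give $|U-K*w|\le C(1+1/\rho)$. We may thus take $\gamma=C(\rho^{-1}+\rho^{-2})$. The smallness condition of the lemma holds if $C_2$ is large, because $\tau_2\le1$ and $\tau_2\le\rho^2/C_2^2$. Hence $\nu\cdot x\le c_\nu+2\rho$ on $\supp w$, as claimed.

It remains to pass from $w$ to the single rings $w_k$. For $2\le k\le n$ we apply Lemma \ref{lem:speed} with
\[
p=\frac{z_{k-1}(t)+z_k(t)}2\,,\qquad W=\lambda\,\frac{v_{k-1}+v_k}2\,,\qquad M_0=\sum_{j<k}a_j\,.
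\]
Its hypotheses follow from \eqref{cores}, \eqref{SH}, \eqref{logb} and \eqref{h2}, and $W\to+\infty$ as $\eps\to0$. So the particles of $w_1,\ldots,w_{k-1}$ stay in $\{x_1<p+\eta\}$, and these rings vanish on $\Sigma_k$.

Suppose that each $w_l$ with $l>k$ has mass $O(1/\lambda)$ outside $\Sigma_l$, which is trivially true for $k=n$. Then \eqref{cores} gives $\int_{\Sigma_k}w_k\ge a_k-C/\lambda$, so $w_k$ has mass $O(1/\lambda)$ outside $\Sigma_k$. By downward induction this holds for every $k$. Inside $\Sigma_k$ we have $w_k\le\chi_kw$, and \eqref{conc} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:2}}
\label{sec:4}

Replacing $w(x,\tau)$ by $w(x,\tau/a_i)/a_i$, we may assume $a_i=1$. The constants in this section do not depend on $c_1$. We define
\[
I_p=\int|x-B|^p\,w\quad(p=1,2)\,,\qquad J=\eps+\max_{[0,\tau_1]}I_1\,,\qquad\mc E=\frac Er-\frac3{8\pi}\log r\,.
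\]
Let $\mc E_0$ be the initial value of $\mc E$, and set
\[
V(r)=\frac1r\Big[\mc E_0+\frac3{8\pi}(1+\log r)\Big]\,.
\]
Since $|\Psi|\le C\lambda$, the quantities $E$, $V$ and $V'$ are $O(\lambda)$.

\begin{lemma}
\label{lem:B}
On $[0,\tau_1]$,
\[
\dot r=F_2(B)+O(\beta J)\,,\qquad\dot Z=V(r)+F_1(B)+O(\lambda J)\,,\qquad\mc E=\mc E_0+O(J)\,.
\]
\end{lemma}

\begin{proof}
For $g=x_2^2$, the field in \eqref{Xg} is $X=2e_1$, and \eqref{sym} vanishes. Thus $r\dot r=\int x_2F_2w$, which gives the first formula.

For $g=(x_1-Z)\sqrt{x_2}$ we have
\[
X=\Big(\frac{x_1-Z}{2x_2^{3/2}}\,,\,-\frac1{\sqrt{x_2}}\Big)\,.
\]
The Jacobian matrix of $X$ at $B$ is $\frac12r^{-3/2}$ times the identity. Consequently $\mc B_X=3r^{-3/2}+O(|x-B|+|y-B|)$, and \eqref{sym} gives
\[
\int u\cdot\nabla g\;w=\frac{E}{r^{3/2}}+\frac3{8\pi\sqrt r}+O(\lambda J)\,.
\]
We differentiate the second identity in \eqref{center} and use $\int\sqrt{x_2}\,w=\sqrt r+O(J)$. This yields
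\begin{equation}
\label{Zdot}
\dot Z=\frac E{r^2}+\frac3{8\pi r}+F_1(B)+O(\lambda J)\,.
\end{equation}

Now let $\tilde E=E+\int\Psi^ew-\Psi^e(B)$, so that $\tilde E=E+O(J)$. We have $F\cdot\nabla\Psi^e=0$ and $F\cdot\nabla\Psi+u\cdot\nabla\Psi^e=0$. By \eqref{weak}, therefore,
\[
\frac{\rmd\tilde E}{\rmd\tau}=\int\big[\partial_\tau\Psi^e-(\partial_\tau\Psi^e)(B)\big]\,w-\dot B\cdot\nabla\Psi^e(B)\,.
\]
The integral is $O(\lambda\beta J)$. In the last term we insert the formulas for $\dot r$ and $\dot Z$, together with $\partial_1\Psi^e(B)=-rF_2(B)$. We obtain
\[
\frac{\rmd\tilde E}{\rmd\tau}=\Big(\frac{\tilde E}r+\frac3{8\pi}\Big)\dot r+O(\lambda\beta J)\,.
\]
Hence the derivative of $\tilde E/r-\frac3{8\pi}\log r$ is $O(\lambda\beta J)$, and \eqref{h3} gives $\mc E=\mc E_0+O(J)$. The formula for $\dot Z$ now follows from \eqref{Zdot}.
\end{proof}

\begin{lemma}
\label{lem:I}
On $[0,\tau_1]$,
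\[
\lambda J\le C\kappa\,,\qquad I_2\le C\,\frac{\kappa R^2}{\lambda}\,,\qquad\Big|\int(x-B)\,w\Big|\le CI_2\,.
\]
\end{lemma}

\begin{proof}
By \eqref{center},
\[
2r\int(x_2-r)\,w=-\int(x_2-r)^2w\,,\qquad\int(x_1-Z)\,w=\int(x_1-Z)\big(1-\sqrt{x_2/r}\big)\,w\,.
\]
This proves the last bound. Since $I_2\le RI_p^{1/p}$ and $R$ is small, that bound and Jensen's inequality imply
\begin{equation}
\label{Ip}
I_p\le C\iint|x-y|^p\,ww\qquad(p=1,2)\,.
\end{equation}

By \eqref{F} and \eqref{logb},
\begin{equation}
\label{EL}
4\pi\mc E=\log8-2-\tfrac12\log r-\mc L(w)+O(\lambda I_1)\,.
\end{equation}
We introduce the coordinates
\[
\xi(x)=\sqrt{\frac r{r_i}}\,\Big(x_1-Z\,,\,\frac{x_2^2-r^2}{2r}\Big)\,.
\]
Their Jacobian is $x_2/r_i$, and
\[
|\xi(x)-\xi(y)|=\sqrt{r/r_i}\;|x-y|\,\big(1+O(|x-B|+|y-B|)\big)\,.
\]
Let $\hat w$ be the density of $w\,\rmd x$ in these coordinates, that is $\hat w(\xi(x))=r_iw(x)/x_2$. The flow preserves $x_2\,\rmd x$ and transports $w/x_2$, so the rearrangement $\hat w^*$ does not depend on time. At time zero, $w=f_i$ and $x_2=r_i+O(\eps)$ on the support. Comparing distribution functions, we get
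\begin{equation}
\label{rearr}
\hat w^*(\xi)\le(1+C\eps)\,f_i^*\big(\xi/(1+C\eps)\big)\,.
\end{equation}
Moreover $\mc L(\hat w)=\mc L(w)+\frac12\log(r/r_i)+O(J)$. Thus \eqref{EL} and Lemma \ref{lem:B} give
\begin{equation}
\label{Lhat}
\mc L(\hat w)=\mc L(f_i)+O(\lambda J)\,.
\end{equation}

Let $k(x)=\log_+(2\eps/|x|)$. By Riesz's inequality, \eqref{rearr} and \eqref{logb},
\[
\iint k(x-y)\,\hat w\hat w\le(1+C\eps)\iint k(x-y)\,f_i^*f_i^*\le\log2\eps-\mc L(f_i^*)+C\eps\,.
\]
Since $\log_+(|x|/2\eps)=\log|x|-\log2\eps+k(x)$, it follows from \eqref{Lhat} that
\[
\iint\log_+\frac{|x-y|}{2\eps}\,\hat w\hat w\le\delta_\eps+C\lambda J\,.
\]
The same bound then holds for $w$, with $2\eps$ replaced by $C_3\eps$ for a suitable $C_3$.

The function $\sigma^p/\log(\sigma/C_3\eps)$ increases for $\sigma\ge eC_3\eps$, and $R\ge\sqrt\eps$. Therefore
\[
\sigma^p\le C\eps^p+C\,\frac{R^p}{\lambda}\log_+\frac{\sigma}{C_3\eps}\qquad(0\le\sigma\le2R)\,.
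\]
With \eqref{Ip} this gives $I_p\le C\eps^p+CR^p(\delta_\eps+\lambda J)/\lambda$. For $p=1$ the term $CRJ$ can be absorbed, and we find $\lambda J\le C(\eps\lambda+R\delta_\eps)\le C\kappa$. The bound for $p=2$ follows, because $\eps^2\le\kappa R^2/\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
By the two lemmas,
\begin{equation}
\label{Bdot}
\dot B=V(r)\,e_1+F(B)+O(\kappa)\,,\qquad|\dot r|\le C\beta\,.
\end{equation}
In particular $|r-r_i|\le C/\lambda$. From \eqref{EL} at time zero,
\begin{equation}
\label{KH}
V(r(0))=\frac1{4\pi r_i}\Big[\log8r_i-\frac12-\mc L(f_i)\Big]+O(\eps\lambda)=\lambda v_i+O(1)\,.
\end{equation}
So $\dot Z=\lambda v_i+O(1)$, which proves the bound on $|B-\zeta^i(t)|$.

To confine the support we consider, for $0<|x-B|\le R$,
\[
\varphi_0(x,\tau)=\log\frac{8r}R-\frac{2\pi}r\Big[S(x,B)-\frac{V(r)}2\,(x_2^2-r^2)\Big]\,.
\]
The bracket is a stream function of the field $H(x,B)-V(r)e_1$. Hence
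\begin{equation}
\label{first}
\big(H(x,B)-V(r)\,e_1\big)\cdot\nabla\varphi_0=0\,.
\end{equation}
By \eqref{F}, $\varphi_0=\log(|x-B|/R)+2+\phi$, where
\[
\begin{split}
\phi={}&\Big(\sqrt{\frac{x_2}r}-1\Big)\Big(\log\frac{|x-B|}{8r}+2\Big)-\sqrt{\frac{x_2}r}\,\Big[\frac12\log\frac{x_2}r+\mc F_1\Big(\frac{|x-B|^2}{x_2r}\Big)\Big]\\
&+\frac{\pi V(r)}r\,(x_2^2-r^2)\,.
\end{split}
\]
We regard $\phi$ as a function of $x-B$ and $r$. As $|\log R|\le\lambda$, we have $|\phi|+|\partial_r\phi|\le C\lambda R$. We take $c_1$ so small that $|\phi|\le1/10$. Then
\[
\begin{gathered}
\varphi_0\ge-1\ \Rightarrow\ |x-B|>R/30\,,\qquad\varphi_0\ge0\ \Rightarrow\ |x-B|>R/9\,,\\
\varphi_0\le1\ \Rightarrow\ |x-B|<R/2\,,
\end{gathered}
\]
and $\varphi_0>3/2$ near $|x-B|=R$.

Let $G$ be smooth and non-decreasing, equal to the identity on $[-1/2,5/4]$, and constant on $(-\infty,-1]$ and on $[3/2,+\infty)$. The function $\varphi=G(\varphi_0)$ extends by constants to $\bb R^2$. It satisfies $|\nabla\varphi|\le L$ and $|\nabla^2\varphi|\le L^2$ with $L=C/R$, and it is negative on the initial support.

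Let $\tilde w$ be the restriction of $w$ to $\{|y-B|>R/20\}$. By Lemma \ref{lem:I}, its mass is at most $m:=C\kappa/\lambda$. For $R/9<|x-B|<R/2$ we write
\[
\begin{split}
u(x)-H(x,B)-K*\tilde w(x)={}&\int\!\rmd y\,\big[H(x,y)-H(x,B)\big](w-\tilde w)(y)-H(x,B)\int\tilde w\\
&+\int\!\rmd y\,\big[H(x,y)-K(x-y)\big]\tilde w(y)\,.
\end{split}
\]
In the first integral we expand $H(x,\cdot)$ at $B$. Its first and second derivatives are $O(R^{-2})$ and $O(R^{-3})$ on $\Sigma(B|R/20)$, while $|\int(y-B)(w-\tilde w)|\le CI_2/R$ by Lemma \ref{lem:I}. So this integral is $O(I_2/R^3)=O(m/R)$. The second term is $O(m/R)$. By \eqref{SH} and \eqref{logb}, the third is $O(\lambda m+\eps^2)$, which is again $O(m/R)$.

In the region $\{0<\varphi<1\}$ we have $\partial_\tau\varphi=-\dot B\cdot\nabla\varphi+\dot r\,\partial_r\phi$. Using \eqref{Bdot}, \eqref{first} and $|F(x)-F(B)|\le C\beta R$, we obtain there
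\[
\partial_\tau\varphi+U\cdot\nabla\varphi\le\nabla\varphi\cdot(K*\tilde w)+C\Big(\beta+\frac\kappa R+\frac m{R^2}\Big)\,.
\]
Since $\lambda R\le1$, we have $\kappa/R\le Cm/R^2$. Thus Lemma \ref{lem:bar} applies with $\gamma=C(\beta+m/R^2)$, because
\[
\int_0^{\tau_1}\gamma+mL^2\tau_1\le\frac C\lambda+C\,\frac{\kappa\tau_1}{\lambda R^2}\le\frac C\lambda+Cc_1\le c_0
\]
for $c_1$ and $\eps$ small. We conclude that $\varphi\le1$ on $\supp w$, and so $\supp w\subset\Sigma(B|R/2)$.
\end{proof}

\section{Related problems}
\label{sec:5}

\subsection{Optimality of Theorem \ref{thm:1}}

Let $N=1$, and let $f_1$ be uniform on the disk $\Sigma(\zeta^1|\sigma\eps)$, with $\sigma\in(0,1)$. Then $\delta_\eps=0$, $F=0$, the radius $r$ is constant, and $\mc L(f_1)=\log(\sigma\eps)-1/4$. By \eqref{Bdot} and \eqref{KH}, for $t\le c/(\eps\lambda)$,
\[
B^1_1(t)=z_1+v_1t+\frac{a_1t}{4\pi r_1\lambda}\Big(\log\frac{8r_1}{\sigma}-\frac14\Big)+O\big(\eps(1+t)\big)\,.
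\]
This is Kelvin's formula for the speed of a ring. The bracket vanishes for at most one $\sigma$, and the whole support is within $C\sqrt{\eps(1+t)}$ of $B^1(t)$. Hence the error of order $t/\lambda$ is attained, and both (C) and (L), with $R\to0$, fail at times of order $\lambda$.

The collision time cannot be passed in general either. Take two rings with $z_1=-z_2<0$, $r_1=r_2$, $a_1=-a_2>0$, and an initial vorticity which is odd in $x_1$. By uniqueness the solution remains odd, so no particle crosses the line $x_1=0$. But $\zeta^1(t)$ crosses it at time $T_*$, and (C) fails afterwards.

\subsection{Formation of a wake}

For general data, the energy allows a fraction of order $\delta_\eps/\lambda$ of a ring to leave its core. At distance $1/\lambda$ from the core, the field of such a mass can displace a particle by $1/\lambda$ in a time $t$ of order $1/\delta_\eps$. This is the distance at which the core no longer drags the fluid along \cite{GJZ}. It explains the time scale in Theorem \ref{thm:2}, but it does not prove that a wake forms. We do not know whether some data \eqref{data} with a defect of order one shed vorticity in a time which stays bounded as $\eps\to0$. If they do, Theorem \ref{thm:1} shows that the wake carries a fraction $O(1/\lambda)$ of the circulation and lies within $O(\lambda^{-1/2})$ of the limiting paths.

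\appendix

\section{Proof of the technical lemmas}
\label{app:a}

\begin{proof}[Proof of Lemma \ref{lem:bar}]
Set
\[
\psi=\varphi-\int_0^\tau\gamma-21\,mL^2\tau\,,\qquad s_k=\frac{1-2^{-k}}2\,,\qquad\mu_k=\sup_\tau\int_{\psi>s_k}w\,.
\]
For $c_0$ small, $\varphi-1/2\le\psi\le\varphi$. We claim that $\mu_k\le4^{1-k}m$ for all $k\ge0$. This implies $\psi\le1/2$ on $\supp w$, and hence the lemma. The claim is clear for $k=0,1$. We assume it up to the index $k$ and prove it for $k+2$.

Let $\chi$ be smooth and non-decreasing, equal to $0$ below $s_{k+1}$ and to $1$ above $s_{k+2}$, with $\chi'\le C2^k$ and $|\chi''|\le C4^k$. If $\chi'(\psi(x))\ne0$, then $0<\varphi(x)<1$. Fix such an $x$, and put $s_{-1}=-\infty$. For $0\le j\le k$, the set $\{s_{j-1}<\psi\le s_j\}$ is at distance at least $2^{-j-2}/L$ from $x$, and its $\tilde w$-mass is at most $4^{2-j}m$. So the part of $\tilde w$ in $\{\psi\le s_k\}$ contributes to $|\nabla\varphi\cdot(K*\tilde w)|(x)$ at most
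\[
\frac{mL^2}{2\pi}\sum_{j\ge0}2^{j+2}\,4^{2-j}\le21\,mL^2\,.
\]
This is compensated by the last term in $\psi$. On $\{\psi>s_k\}$ we have $\tilde w=w$. Writing $g=\chi(\psi)$ and using that $K$ is odd, we get
\[
\frac{\rmd}{\rmd\tau}\int g\,w\le\frac12\iint_{\psi(x),\psi(y)>s_k}\big[\nabla g(x)-\nabla g(y)\big]\cdot K(x-y)\,ww\le C4^kL^2\mu_k^2\,.
\]
Since $\int gw=0$ initially,
\[
\mu_{k+2}\le C4^kL^2\tau_1\mu_k^2\le16\,Cc_0\,4^{-k}m\le4^{-1-k}m
\]
for $c_0$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
We construct vertical lines near which there is little vorticity at every scale, and show that no particle can pass them. The constants depend only on $C_1$ and $\eta$. Let $h=\eps^2$ and $k=2C_1/(\eta\lambda)$. For $|\theta-p|\le3\eta$, define
\[
\mc M(\theta,\tau)=\int\Theta\Big(\frac{\theta-x_1}h\Big)\,w-M_0\,,\qquad b(\theta,\tau)=k\,(\theta-p(\tau))-\mc M(\theta,\tau)\,.
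\]
These functions are $C^1$. Moreover $\mc M$ is non-decreasing in $\theta$, and $|\mc M|\le k\eta/2$.

We call $\theta_*$ a \emph{cut} at time $\tau$ if it minimizes $\theta\mapsto\int_p^\theta b(\cdot,\tau)$ on $[p-3\eta,p+3\eta]$. Cuts exist, and they satisfy $|\theta_*-p|\le\eta/2$ and $b(\theta_*,\tau)=0$. Comparing $\theta_*$ with $\theta_*\pm2\sigma$ and using the monotonicity of $\mc M$, we find
\[
|\mc M(\theta_*\pm\sigma,\tau)-\mc M(\theta_*,\tau)|\le2k\sigma\qquad(0<\sigma\le\eta)\,.
\]
The total mass of $\tilde w$ is at most $2C_1/\lambda$. Therefore
\begin{equation}
\label{light}
\int_{|x_1-\theta_*|\le\sigma}\tilde w\le\frac{C\sigma}{\lambda}\qquad\forall\,\sigma\ge h\,.
\end{equation}
With a larger $C$, this bound persists if $\theta_*$ is moved by at most $h$ and the time is changed so little that no particle moves by more than $h$. We call \emph{light} the lines $\{x_1=\theta\}$ obtained in this way.

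Suppose that a point $x$ and a set $\mc Y$ are such that $\mc Y\cap\Sigma(x|\sigma)$ has $\tilde w$-mass $O(\sigma/\lambda)$ for all $\sigma\ge h$. Then
\begin{equation}
\label{dyadic}
\int_{\mc Y}\!\rmd y\,|K(x-y)|\,\tilde w(y)\le C\,.
\end{equation}
Indeed, $\Sigma(x|h)$ contributes $O(\eps^{-2}h)$. Each of the $O(\lambda)$ dyadic annuli with radii between $h$ and $1$ contributes $O(1/\lambda)$, and so does the remaining region. In particular, for $W$ large, $U_1<W/2$ at the points of $\supp w$ within $h$ of a light line.

Let $X(\tau)$ be the first coordinate of the trajectory in the statement. It is enough to show that all cuts stay to the right of $X$, as they do at time zero. If not, by continuity there is a first time $\tau_*>0$ with a cut $\theta_*\le X(\tau_*)$. Take $\tau'<\tau_*$ close to $\tau_*$ and a cut $\theta'$ at time $\tau'$, so that $\theta'>X(\tau')$. On $[\tau',\tau_*]$ consider the two light lines
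\[
\theta_-(\tau)=\theta_*+\frac W2(\tau-\tau_*)\,,\qquad\theta_+(\tau)=\theta'+\frac W2(\tau-\tau')\,.
\]
We have $X(\tau')>\theta_-(\tau')$. This follows from continuity if $\theta_*<X(\tau_*)$, and from $\dot X<W/2$ if $\theta_*=X(\tau_*)$. Hence $\theta_+-\theta_-$ is a positive constant.

Let $D(\tau)=\int_{\theta_-}^{\theta_+}\rmd\theta\,b(\theta,\tau)$. By the minimality of the cuts, $D(\tau')\le0\le D(\tau_*)$. On the other hand,
\[
\dot D=-\frac{kW}2(\theta_+-\theta_-)+\int\chi\,\Big(U_1-\frac W2\Big)\tilde w\,,
\]
where
\[
\chi(x)=\Theta\Big(\frac{\theta_+-x_1}h\Big)-\Theta\Big(\frac{\theta_--x_1}h\Big)\in[0,1]\,.
\]
Since $K$ is odd,
\[
\int\chi\,(K_1*\tilde w)\,\tilde w=\iint\chi(x)\,\big(1-\chi(y)\big)\,K_1(x-y)\,\tilde w\tilde w\,.
\]
If $\chi(x)>0$, $\chi(y)<1$ and $|x-y|<\sigma$, then $y$ is within $\sigma+h$ of one of the two light lines. So \eqref{dyadic} applies with $\mc Y=\{\chi<1\}$, and the double integral is at most $C\int\chi\tilde w$. It follows that $\int\chi\,U_1\tilde w\le C\int\chi\tilde w$. For $W$ large this gives $\dot D<0$ on $[\tau',\tau_*]$, a contradiction.
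\end{proof}

\end{document}
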